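# Exact relaxation laws of the infinite size Neumann ($p=2$ spherical) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the classical $p=2$ spherical model with Hamiltonian dynamics, or Neumann model, reaches its steady state after a quench in the infinite size limit. Numerical work found algebraic relaxation, with exponent $3/2$ on one side of the dynamic transition and a parameter-dependent exponent on the other. We prove that the exponent does not vary continuously. In three of the four sectors of the phase diagram the Lagrange multiplier relaxes as $t^{-3/2}$, and we compute the amplitudes and phases. In the fourth, where the quench melts a condensate, the decay is not a power law. Its amplitude goes as $(\ln t)/t$, its phase drifts as $\ln^2t$, and the correlation with the initial state decays as $(\ln t/t)^{1/4}$. We also obtain the Lagrange multiplier on all the boundary lines.

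## 1 Introduction

An isolated integrable system does not thermalise after a quench, but in the thermodynamic limit it may still become stationary by dephasing. One would like to know both the final state and the law by which it is approached. The Neumann model, a particle on a sphere in an anisotropic harmonic potential, is a classical interacting system in which both questions can be posed sharply.

Cugliandolo, Lozano, Nessi, Picco and Tartaglia obtained its dynamic phase diagram [1]. With Barbier, they then studied the approach to the steady state [2], by numerical integration and with an approximate mode Ansatz. They reported oscillating power laws. The exponent was $3/2$ when the final coupling $J$ exceeds the initial temperature $T'$, and it appeared to depend on the parameters otherwise. Later papers described the steady state with a Generalised Gibbs Ensemble [3–5], and related integrable methods have been applied to the large-$n$ $O(n)$ model [6]. To our knowledge the decay laws of [2] have not been derived or revised since.

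In this paper we obtain the decay laws exactly, for quenches of any strength. We confirm the exponent $3/2$ for $J>T'$ and replace the variable exponent for $J<T'$ by two distinct laws.

The tools come from earlier work. The generating functions of Sec. 4.1, and the link between the Neumann model and Schrödinger operators, are classical [7]. Similar functions are used for BCS quenches [8]. The asymptotic analysis follows Deift and Zhou [9]. The use of a $g$-function near a point of total reflection goes back to [10], and a related regime for the sine kernel is treated in [11]. A $1/t$ decay with a logarithmic phase, which we meet on one boundary line, has a known analogue for orthogonal polynomials with a jump in the weight [12].

Section 2 defines the model and Sec. 3 states the results. Section 4 proves them in the four sectors, and Sec. 5 concludes. The boundary lines are treated in two appendices.

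## 2 The model

### 2.1 The Hamiltonian

The energy is $\frac m2\sum_i\dot s_i^2-\frac12\sum_{i\ne j}J_{ij}s_is_j$, and a Lagrange multiplier $z(t)$ imposes $\sum_is_i^2=N$. The couplings are symmetric and Gaussian with variance $J^2/N$. We use units in which $m=J=1$. For $N\to\infty$ the eigenvalues of $J_{ij}$ have density $\rho(\lambda)=\sqrt{4-\lambda^2}/2\pi$.

### 2.2 The initial conditions and the quench

The system starts in canonical equilibrium at temperature $T'$ with couplings $(J_0/J)J_{ij}$. The two control parameters are
$$\tau=T'/J,\qquad \tau_0=T'/J_0 ,$$
and we assume $\tau\neq\tau_0$. Initially every mode has $\langle p^2\rangle=\tau$ and $\langle sp\rangle=0$. The weight $\langle s^2\rangle$ is distributed over the spectrum according to the probability measure [1]
$$
\nu(d\lambda)=\begin{cases}\dfrac{\tau_0\,\rho(\lambda)\,d\lambda}{\tau_0+\tau_0^{-1}-\lambda},&\tau_0\ge1,\\[3mm]
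\dfrac{\tau_0\,\rho(\lambda)\,d\lambda}{2-\lambda}+q_{\rm in}\,\delta_2(d\lambda),&\tau_0<1 .\end{cases}\tag{1}
$$
The atom, of weight $q_{\rm in}=1-\tau_0$, is the condensate.

### 2.3 The dynamic equations

Let $\varphi(t,\lambda)$ and $\psi(t,\lambda)$ solve
$$\ddot s+(z(t)-\lambda)s=0\tag{2}$$
with $(\varphi,\dot\varphi)=(1,0)$ and $(\psi,\dot\psi)=(0,1)$ at $t=0$. At time $t$ the modes are described by the measure $\langle s^2\rangle=\varphi^2\nu+\tau\psi^2\rho\,d\lambda$ and by the analogous measures $\langle sp\rangle$ and $\langle p^2\rangle$. The system is closed by
$$z(t)=\int\langle p^2\rangle+\ell(t),\qquad \ell(t)=\int\lambda\,\langle s^2\rangle .\tag{3}$$
These are the mode equations of [2–4] with $N\to\infty$ taken first. All our statements are theorems about (1)–(3).

The equations form a locally Lipschitz system for continuous functions of $\lambda$. The total weight $S=\int\langle s^2\rangle$ obeys $\ddot S=2z(1-S)$, so $S\equiv1$. The energy $e=\frac12(\int\langle p^2\rangle-\ell)$ is then conserved. Hence $z=2e+2\ell$ is bounded, and the solution is unique and global.

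## 3 Dynamics of the infinite size system

### 3.1 Phase diagram

Set
$$z_f=\begin{cases}\tau+1/\tau,&\tau\ge1\\2,&\tau\le1\end{cases}\qquad \omega_\pm=\sqrt{z_f\pm2},\qquad v(t)=z(t)-z_f .$$
The convergence of $z$ to $z_f$ is not assumed and will follow from the proofs. We also study $C(t,0)=\int\varphi\,d\nu$, with limit $q_0$, and $C_{\rm st}(t)=\lim_{t'\to\infty}C(t'+t,t')$, with limit $q$. Here $C$ is the self-correlation.

| Sector | Parameters | $z-z_f$ | $C(t,0)-q_0$ | $C_{\rm st}-q$ |
|---|---|---|---|---|
| I | $\tau>1,\ \tau_0>1$ | $t^{-3/2}$ | $t^{-3/2}$ | $t^{-3/2}$ |
| II | $\tau<1<\tau_0$ | $t^{-3/2}$ | $t^{-3/2}$ | $t^{-3/2}$ |
| III | $\tau<1,\ \tau_0<1$ | $t^{-3/2}$ | $t^{-3/2}$ | $t^{-3/2}$ |
| IV | $\tau_0<1<\tau$ | $(\ln t)/t$ | $(\ln t/t)^{1/4}$ | $t^{-1/2}$ |

*Table 1: Exact decay of the envelopes in the four sectors.*

The whole quench is encoded in one angle $\eta$. Define
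$$h_\tau(w)=\begin{cases}1-w/\tau,&\tau\ge1,\\(1-w)^2/(1-\tau w),&\tau\le1.\end{cases}$$
For $\omega_-<k<\omega_+$ write $z_f-k^2=2\cos\vartheta$ with $0<\vartheta<\pi$, and put
$$\eta(k)=\tfrac12\left[\arg h_\tau(e^{i\vartheta})-\arg h_{\tau_0}(e^{i\vartheta})\right].\tag{4}$$
Both arguments lie in $(-\pi,0)$, so $|\eta|<\pi/2$. The phases below are given in terms of
$$\gamma(k)=-\frac{2k}{\pi}\int_{\omega_-}^{\omega_+}\frac{\ln\cos\eta(s)}{s^2-k^2}\,ds .$$
All error terms refer to $t\to\infty$ at fixed $\tau$ and $\tau_0$.

### 3.2 Pre-asymptotic behaviour of $z(t)$

**Sectors I, II and III.** One has
$$
v(t)=\frac{A_+\cos\left(2\omega_+t-\frac{3\pi}4+\gamma(\omega_+)\right)+A_-\cos\left(2\omega_-t+\frac{3\pi}4+\gamma(\omega_-)\right)}{t^{3/2}}+O\!\left(\frac{\ln t}{t^{5/2}}\right),\tag{5}
$$
$$A_\pm=\frac{(\tau-\tau_0)\,\omega_\pm^{3/2}}{2\sqrt\pi\,(\tau\pm1)(\tau_0\pm1)} .\tag{6}$$
The second harmonic is present only in sector I, since $\omega_-=0$ in II and III.

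**Sector IV.** Define $\xi_*$, $L(t)$ and $\Delta(t)$ by
$$\xi_*=\frac{2(\tau-1)^2(1-\tau_0)^2}{\omega_-(\tau-\tau_0)^2},\qquad Le^L=8\pi\xi_*t,\qquad \Delta=\frac{L}{2\pi t}.\tag{7}$$
Thus $L$ is a Lambert function and $L\sim\ln t$. Our main result is
$$\boxed{\,v(t)=\frac{\omega_-L}{\pi t}\cos\Theta(t)+O(1/t),\qquad \Theta=2\omega_-t+\frac{L^2+2L}{4\pi}-\frac\pi6+\gamma_*\,}\tag{8}$$
where $\gamma_*=\lim_{k\uparrow\omega_-}\left[\gamma(k)-\frac1{4\pi}\ln^2\frac{\omega_--k}{\xi_*}\right]$. The leading amplitude, $\omega_-\ln t/(\pi t)$, does not depend on $J_0$.

Equation (8) has a simple interpretation. It gives $\dot\Theta=2\omega_-+\Delta$, and a modulation of this frequency and of amplitude $2\omega_-\Delta$ is in parametric resonance with the frequencies between $\omega_-$ and $\omega_-+\Delta$. The condensate sits at the lower end of this shrinking window and loses its weight through it.

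**Boundary lines.** On the lines $\tau=1$ and $\tau<1=\tau_0$, Eq. (5) holds with $A_-=0$ and one extra term on the right-hand side,
$$\frac{a(1-a)}{t^2},\qquad a=\begin{cases}-1/4,&\tau_0<1=\tau,\\ +1/4,&\text{otherwise.}\end{cases}\tag{9}$$
This offset makes the upper and lower envelopes differ at finite times, an effect noticed in [2]. On the remaining line, $\tau_0=1<\tau$,
$$v(t)=\frac{\omega_-\sqrt{1+16b^2}}{2t}\cos(2\omega_-t+b\ln t+{\rm const})+O(t^{-3/2}),\qquad b=\frac{\ln2}{2\pi}.\tag{10}$$

The kinetic and potential energy densities equal $e/2\pm z/4$, so they obey the same laws.

### 3.3 Correlation with the initial state

In sectors I–III, $C(t,0)-q_0$ equals $t^{-3/2}$ times a non-zero trigonometric polynomial, up to $O(t^{-2})$. Here $q_0=0$ in I and II, and $q_0=(1-\tau_0)^{3/4}(1-\tau)^{1/4}$ in III.

In sector IV,
$$C(t,0)=(1-\tau_0)^{3/4}\,\tau^{1/8}\left(\frac{L}{\pi t}\right)^{1/4}\left[\cos\frac\Theta2+O(1/L)\right].\tag{11}$$
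On the transition line between III and IV,
$$C(t,0)=\frac{\sqrt{2\pi}}{\Gamma(1/4)}\,(1-\tau_0)^{3/4}\,t^{-1/4}+O(t^{-3/4}).\tag{12}$$

### 3.4 Comparison with the published fits

We have done no simulations. We only evaluate our formulas at parameters for which [2] quotes fits, taking $m=J_0=1$ and comparing moduli.

- For $T'=0.5$ and $J=1.5$, Eq. (6) gives the amplitude $0.0245$ for $t^{3/2}v/z_f$. The fit gave $0.0245$.
- For $T'=1.25$ and $J=0.75$, it gives $A_-/A_+=4.5$. The fitted amplitudes have the ratio $0.1077/0.0242=4.45$.
- For $T'=0.5$, $J=0.25$ and $t=250$, one has $L\simeq5.2$. The envelope in (8) has local exponent $L/(1+L)\simeq0.84$, against the fitted $0.815$. It predicts the amplitude $3.8\times10^{-3}$ for $v/z_f$, against $4.3\times10^{-3}$. These differences are of the size allowed by the relative error $O(1/L)$.
- For $T'=J=0.5$, the fitted exponent of $C(t,0)$ was $0.226$, against $1/4$ in (12).

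## 4 Mode analysis

### 4.1 Exact solution

For $\mu\notin[-2,2]$ write $\mu=w+1/w$ with $|w|<1$, so that $\int\rho\,d\lambda/(\mu-\lambda)=w$. Define
$$U=\int\frac{\langle s^2\rangle}{\mu-\lambda},\qquad V=\int\frac{\langle sp\rangle}{\mu-\lambda},\qquad W=\int\frac{\langle p^2\rangle}{\mu-\lambda}-1 .$$
Since $\int\langle s^2\rangle=1$ and $\int\langle sp\rangle=0$, Eq. (2) gives
$$\dot U=2V,\qquad \dot V=W+(\mu-z)U,\qquad \dot W=2(\mu-z)V .$$
These are the equations obeyed by $(s^2,sp,p^2)$ for a single oscillator (2) with $\lambda=\mu$. By partial fractions in (1), the initial values are $U_0=w/h_{\tau_0}(w)$, $V_0=0$ and $W_0=\tau w-1$. Therefore
$$U(t,\mu)=U_0\,\varphi(t,\mu)^2-(1-\tau w)\,\psi(t,\mu)^2 .\tag{13}$$

Put $\mu=z_f-k^2$, so that the spectrum becomes $\Sigma=[-\omega_+,-\omega_-]\cup[\omega_-,\omega_+]$. One checks that $-k^2=h_\tau(w)(1-\tau w)/w$. Hence
$$P(k)=\left(\frac{h_\tau(w)}{h_{\tau_0}(w)}\right)^{1/2}=\left(\frac{-k^2U_0}{1-\tau w}\right)^{1/2}$$
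is even, analytic and non-zero off $\Sigma$, with $P=1+O(k^{-2})$ at infinity. Subscripts $\pm$ on functions denote boundary values from the left and right of a contour, and real segments are oriented to the right. Then $P_\pm=|P|e^{\pm i\eta}$ on $\Sigma$, with $\eta$ extended as an odd function.

With $\sigma_j$ the Pauli matrices, define the row vectors
$$u=\left(P^{1/2}\varphi+ikP^{-1/2}\psi,\ \ P^{1/2}\varphi-ikP^{-1/2}\psi\right),\qquad y=u\,e^{-ikt\sigma_3}.\tag{14}$$
They have three properties.

*(i) Jump.* The functions $\varphi$ and $\psi$ are entire in $\mu$. So $u$ is analytic off $\Sigma$, and $u_+=u_-e^{i\eta\sigma_1}$ on $\Sigma$. Equivalently,
$$y_+=y_-\begin{pmatrix}\cos\eta&i\sin\eta\,e^{2ikt}\\ i\sin\eta\,e^{-2ikt}&\cos\eta\end{pmatrix}.\tag{15}$$
Also $y(-k)=y(k)\sigma_1$.

*(ii) Reconstruction.* Equation (13) gives $y_1y_2=PU/U_0$. At large $\mu$ one has $U=\mu^{-1}+\ell\mu^{-2}+\dots$ and $(P/U_0)^2=\mu^2[1+(2e-z_f)/\mu+\dots]$. Using $z=2e+2\ell$,
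$$y_1y_2=1-\frac{v(t)}{2k^2}+O(k^{-4}).\tag{16}$$

*(iii) Normalisation.* At fixed $t$, the Volterra form of (2) shows that $\varphi-\cos kt$ and $k\psi-\sin kt$ are $O(e^{|{\rm Im}\,k|t}/|k|)$. Hence $y_2\to1$ as $k\to\infty$ with ${\rm Im}\,k\ge0$, and then $y_1\to1$ by (16). By symmetry, $y\to(1,1)$ in all directions.

The unknown $z(t)$ has disappeared from (15). The self-consistent dynamics is thus reduced to a linear Riemann–Hilbert problem with explicit data.

### 4.2 Small-norm estimates

We use the following standard facts [9,13]. Let $\Gamma$ consist of a bounded number of segments, rays and circles. The Cauchy operators on such contours are uniformly bounded in $L^p$ for $1<p<\infty$ [14]. Suppose that $\det(I+E)=1$, that $\|E\|_\infty$ is small, and that $E$ decays exponentially on the rays. Then the problem $M_+=M_-(I+E)$, $M(\infty)=I$, is solved by the Neumann series of
$$M(k)=I+\frac1{2\pi i}\int_\Gamma\frac{M_-(s)E(s)}{s-k}\,ds .$$
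The solution has $\det M=1$, and $M-I$ has $L^2$ norm $O(\|E\|_2)$ on any segment or circle.

The integral equation is also uniquely solvable in $L^{3/2}$. So a row vector with the same jumps and limit $(1,1)$ equals $(1,1)M$, provided it is at worst $O(|k-k_0|^{-1/2})$ at finitely many points $k_0$.

Finally, suppose that near infinity $y$ equals $(1,1)Z$ times a diagonal matrix of determinant one, where $Z=I+Z_1/k+Z_2/k^2+\dots$ and $\det Z=1$. Then ${\rm tr}\,Z_2=-\det Z_1$, and (16) becomes
$$v=-2\left[(Z_2)_{12}+(Z_2)_{21}\right]+\text{a quadratic form in }Z_1 .\tag{17}$$

### 4.3 Sectors I, II and III

Let
$$\ln D(k)=\frac1{2\pi i}\int_\Sigma\frac{\ln\cos\eta(s)}{s-k}\,ds,\qquad r=i\tan\eta\;D^2 .$$
Then $D_+=D_-\cos\eta$ and $D(-k)=1/D(k)$, while $D^2=e^{i\gamma}$ on $\mathbb R\setminus\Sigma$. The function $\tan\eta$ continues analytically off $\Sigma$, because $e^{2i\eta}$ is the ratio of the values of $P$ at $w$ and $1/w$. The jump of $yD^{-\sigma_3}$ factorises as
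$$\begin{pmatrix}1&0\\ i\tan\eta\,D_-^{-2}e^{-2ikt}&1\end{pmatrix}\begin{pmatrix}1&i\tan\eta\,D_+^2e^{2ikt}\\0&1\end{pmatrix}.\tag{18}$$

Draw a thin lens around each component of $\Sigma$, with straight sides leaving the endpoints. Define $X=yD^{-\sigma_3}$ outside the lenses. In their upper halves multiply this vector on the right by the inverse of the second factor in (18), and in their lower halves by the first factor. Then $X$ has no jump on $\Sigma$. Its jumps are the second factor on the upper sides and the first factor on the lower sides.

In sectors II and III the point $k=0$ lies inside the lens, and $w$ is analytic in $k$ there. In III nothing is singular. In II, $P$ has a simple zero and $\tan\eta$ a simple pole. In the upper half-plane $|D|^2\asymp|k|$ and $y=O(|k|^{1/2})$, so $r$ and $X$ are bounded. By symmetry $X$ is bounded in the lower half-plane too, and the singularity is removable.

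At the edges, $\vartheta^2\simeq2\omega_-(k-\omega_-)$ in sector I and $(\pi-\vartheta)^2\simeq2\omega_+(\omega_+-k)$ in all sectors. Differentiating (4) gives
$$\eta\simeq\frac{(\tau-\tau_0)\,\vartheta}{2(\tau-1)(\tau_0-1)}\quad\text{at }\omega_-\ \text{(sector I)},\qquad \eta\simeq\frac{(\tau-\tau_0)(\pi-\vartheta)}{2(\tau+1)(\tau_0+1)}\quad\text{at }\omega_+ .\tag{19}$$
At distance $d$ from an edge, the relative errors in (19) are $O(d)$, and $D^2=e^{i\gamma(\omega_\pm)}[1+O(d\ln d)]$. The jump of $X$ is therefore $I+E$ with $|E|\le Cd^{1/2}e^{-ctd}$. This gives
$$\|E\|_\infty=O(t^{-1/2}),\qquad\|E\|_2=O(t^{-1}),\qquad\|E\|_1=O(t^{-3/2}),$$
and hence $X=(1,1)M$.

Since $E$ is off-diagonal, the off-diagonal entries of $M$ contain only odd orders in $E$. The first order is thus accurate up to $O(\|E\|_2^2\|E\|_\infty)=O(t^{-5/2})$. Inserting it in (17) and returning the contour to the real axis,
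$$v(t)=\frac4\pi\,{\rm Re}\int_{\omega_-}^{\omega_+}s\,\tan\eta(s)\,D_+(s)^2\,e^{2ist}\,ds+O(t^{-5/2}).$$
Only the edges in (19) contribute. The integral $\int_0^\infty x^{1/2}e^{\pm2ixt}dx=\Gamma(\frac32)(2t)^{-3/2}e^{\pm3\pi i/4}$ then gives (5) and (6).

For the correlation, undoing the transformations on $\Sigma$ gives
$$2\varphi=P_+^{-1/2}D_+(1+i\tan\eta)\,X_1e^{ikt}+P_-^{-1/2}D_-^{-1}(1-i\tan\eta)\,X_2e^{-ikt}.\tag{20}$$
Integrate (20) against the continuous part of $\nu$, moving the first term to the upper side of the lens and the second to the lower side. In II and III the density in $k$ is even and analytic at $0$, and in II it vanishes there as $k^2$. We may therefore integrate over all of $\Sigma$, and $k=0$ contributes nothing.

At the edges in (19) the density vanishes as $d^{1/2}$ and the other factors have non-zero limits. Each edge gives a non-zero harmonic of frequency $\omega_\pm$ and size $t^{-3/2}$. Replacing $X$ by $(1,1)$ costs $O(t^{-2})$, by the Cauchy–Schwarz inequality.

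In III the atom adds $q_{\rm in}\varphi(t,2)$. By (20) at $k=0$, this is $q_{\rm in}P(0)^{-1/2}$ plus a harmonic of frequency $2\omega_+$ and size $t^{-3/2}$, up to $O(t^{-2})$. Since $P(0)^2=(1-\tau_0)/(1-\tau)$, we obtain the stated $q_0$.

### 4.4 Sector IV

**The edge.** Put $\xi=k-\omega_-$ and $c_0^2=(1-1/\tau)(1-\tau_0)$. Now $P$ diverges at $\omega_-$, and
$$P=c_0(-2\omega_-\xi)^{-1/2}\,p(k),\qquad p=1+O(|\xi|^{1/2}),\qquad \eta=\frac\pi2-\frac{(\tau-\tau_0)\,\vartheta}{2(\tau-1)(1-\tau_0)}+O(\vartheta^3).$$
It follows that
$$\cos^2\eta=\frac{\xi}{\xi_*}\,[1+O(\xi)],\qquad \ln D=\frac i{8\pi}\ln^2\!\left(-\frac\xi{\xi_*}\right)+\frac{i\gamma_*}2+O(|\xi\ln|\xi||).\tag{21}$$
The second formula holds because its first term has jump $\frac12\ln(\xi/\xi_*)$, so that the remainder has jump $O(\xi)$. As $|r|\to1$ at the edge, the jumps of Sec. 4.3 are no longer small. We will start the lens at $\omega_-+\Delta$ instead.

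**The $g$-function.** Let $\zeta=\xi/\Delta$ and $n=t\Delta=L/2\pi$, which is the large parameter. By (7), $\Delta=4\xi_*e^{-L}$. Define
$$F(\zeta)=i\int_0^\zeta\left[n\sqrt{1-\frac1s}+\frac{{\rm arcsinh}\sqrt{-s}}{2\pi s}\right]ds,\qquad \Phi(\zeta)=\int_1^\zeta\left[2n\sqrt{1-\frac1s}+\frac{{\rm arccosh}\sqrt s}{\pi s}\right]ds ,$$
which are analytic off $[0,\infty)$ and $(-\infty,1]$ respectively. On $(0,1)$,
$$F_+=-F_-=-n\int_0^\zeta\sqrt{\frac1s-1}\,ds+\int_0^\zeta\frac{\arcsin\sqrt s}{2\pi s}\,ds .$$
So $-L/4\le F_+\le\frac12\ln2$ there, and $F_+(1)=-\frac L4+\frac12\ln2=\frac14\ln(\Delta/\xi_*)$. This last identity is the reason for the definition (7). Comparing derivatives, it implies
$$\pm2F=\tfrac12\ln(\xi/\xi_*)\pm i\Phi\qquad\text{for }\pm{\rm Im}\,\zeta>0 .\tag{22}$$
In particular $F_+-F_-=\frac12\ln(\xi/\xi_*)$ on $(1,\infty)$.

For large $\zeta$, up to $O(1/\zeta)$,
$$\int_0^\zeta\sqrt{1-\frac1s}\,ds=\zeta-\frac12-\frac12\ln(-4\zeta),\qquad\int_0^\zeta\frac{{\rm arcsinh}\sqrt{-s}}{2\pi s}\,ds=\frac{\ln^2(-4\zeta)}{8\pi}+\frac\pi{12}.$$
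Since $\ln(-4\zeta)=\ln(-\xi/\xi_*)+L$, the function
$$G(\zeta)=F-i\xi t-\frac i{8\pi}\ln^2\!\left(-\frac\xi{\xi_*}\right)+i\left(\frac{L^2+2L}{8\pi}-\frac\pi{12}\right)$$
is analytic off $[0,1]$ and is $O(L/|\zeta|)$ for $|\zeta|\ge2$. We replace $\ln D$ by the odd function
$$g(k)=\ln D(k)+G\!\left(\frac{k-\omega_-}\Delta\right)-G\!\left(\frac{-k-\omega_-}\Delta\right).$$
In a small fixed disc $|\xi|<\delta$, Eq. (21) gives
$$g+ikt=F+\tfrac i2\Theta+\varepsilon,\qquad\varepsilon=O(|\xi\ln|\xi||+L\Delta),\tag{23}$$
with $\Theta$ as in (8). Away from $\pm\omega_-$ one has $g=\ln D+O(L\Delta)$.

**The jumps.** For $\xi>\Delta$ we still have $g_+-g_-=\ln\cos\eta$, so (18) holds with $e^g$ in place of $D$. Open a lens around $[\omega_-+\Delta,\omega_+]$, with sides leaving $\zeta=1$ at angles $\pm\pi/3$, and open its mirror image. Call the resulting vector $X$.

For a matrix $A$ write $A^\Theta=e^{i\Theta\sigma_3/2}Ae^{-i\Theta\sigma_3/2}$, and fix a small $r_0>0$. By (21)–(23), the jumps of $X$ in $|\xi|<\delta$ are approximately
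$$\begin{pmatrix}1&ie^{i\Phi}\\0&1\end{pmatrix}^{\Theta},\qquad\begin{pmatrix}1&0\\ie^{-i\Phi}&1\end{pmatrix}^{\Theta},\qquad\begin{pmatrix}e^{-i\Phi_+}&i\\i&0\end{pmatrix}^{\Theta}\tag{24}$$
on the upper ray, the lower ray and the segment $r_0<\zeta<1$ respectively. On the rays the off-diagonal entry has relative error $O(|\xi\ln|\xi||+L\Delta)$. On the segment the error is $O(\Delta^{1/2})$, the largest contribution being the lower right entry $\cos\eta\,e^{g_+-g_-}$.

The exponentials in (24) are small away from $\zeta=1$. On the segment, $i\Phi_+$ is positive and exceeds $cn$ for $\zeta\le1-r_0$. On the upper ray, $e^{i\pi/3}\sqrt{1-1/s}$ has argument in $[\pi/3,\pi/2]$, and the term proportional to $n$ dominates the integrand of $\Phi$. Hence ${\rm Im}\,\Phi\ge0$ there, and ${\rm Im}\,\Phi\ge cn|\zeta-1|$ for $|\zeta-1|\ge r_0$. The lower ray is the complex conjugate.

**An approximate solution.** We build a matrix $Q$ in the disc $|\xi|<\delta$. We put $Q(-k)=\sigma_1Q(k)\sigma_1$ in the mirror disc and $Q=I$ elsewhere.

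*(a) Away from $\zeta=0$ and $\zeta=1$.* Take $Q=B^\Theta$, where
$$B=(1-1/\zeta)^{\sigma_1/4}=I-\frac{\sigma_1}{4\zeta}+O(\zeta^{-2}).$$
The only jump of $B$ is $i\sigma_1$, on $(0,1)$.

*(b) In $|\zeta|<r_0$.* Take
$$Q=\left[B\,e^{F\sigma_3}\,p^{\sigma_1/2}\,e^{-(F+\varepsilon)\sigma_3}\right]^\Theta .$$
The factor $Be^{F\sigma_3}$ has jump $e^{i\pi\sigma_1/2}$, and $p^{\sigma_1/2}$ has jump $e^{i(\eta-\pi/2)\sigma_1}$. Their product has exactly the jump of $u$. Thus $XQ^{-1}$ has no jump in this disc. It is $O(|\xi|^{-1/2})$, and hence analytic.

On the boundary of the disc, $|F|\le CLr_0^{1/2}$ and $p-1=O(e^{-L/2})$. For $r_0$ small enough this gives $Q=[I+O(e^{-L/4})]B^\Theta$ there.

*(c) In $|\zeta-1|<r_0$.* We use the Airy model solution $\Psi(x)$ of [13]. It has determinant one and is bounded at $0$. With all rays oriented from left to right, its jumps are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $x>0$, $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on $\arg x=\pm2\pi/3$, and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $x<0$. At infinity,
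$$\Psi=\Psi_\infty\,[I+O(x^{-3/2})]\,e^{-\frac23x^{3/2}\sigma_3},\qquad\Psi_\infty=x^{-\sigma_3/4}\,\frac{I+i\sigma_1}{\sqrt2}.$$
The relation $\frac43x^{3/2}=i\Phi_+$ on the segment defines a conformal map with $x\asymp n^{2/3}(1-\zeta)$. Inside the disc we let the lens follow the preimages of the Airy rays. Put $K=\sigma_1e^{i\pi\sigma_3/4}$ for ${\rm Im}\,\zeta>0$ and $K=ie^{i\pi\sigma_3/4}$ for ${\rm Im}\,\zeta<0$, and take
$$Q=\left[BK\Psi_\infty^{-1}\;\Psi\,e^{\frac23x^{3/2}\sigma_3}K^{-1}\right]^\Theta .$$
The prefactor $BK\Psi_\infty^{-1}$ has no jump and is analytic. Direct multiplication shows that $Q$ has exactly the jumps (24). Moreover $Q=O(n^{1/6})$ in the disc, and $Q=[I+O(1/n)]B^\Theta$ on its boundary.

**Decay of the Lagrange multiplier.** The jump $I+E$ of $XQ^{-1}$ obeys the following bounds, together with their mirror images.

- On the two small circles, on the segment between them and on the arcs inside the Airy disc, $E=O(1/n)$. These pieces have total length $O(\Delta)$.
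- On the rays between the Airy disc and $|\xi|=\delta$, $E=O(e^{-cn|\zeta-1|})$.
- On the rest of the lens, the bounds of Sec. 4.3 hold.
- On the circle $|\xi|=\delta$, oriented clockwise, $E=B^\Theta-I=O(\Delta)$.

Thus $\|E\|_\infty=O(1/n)$ and $\|E\|_2^2=O(\Delta/n^2)$, so $X=(1,1)MQ$. Apart from the two large circles, $E$ has $L^1$ norm $O(\Delta/n)=O(1/t)$. The large circles are evaluated by residues. Up to $O(1/t)$ in the coefficients of $1/k$ and $1/k^2$,
$$M=I-\frac\Delta4\left[\frac{\sigma_1^{\Theta}}{k-\omega_-}-\frac{\sigma_1^{-\Theta}}{k+\omega_-}\right].$$
Equation (17) gives $v=2\omega_-\Delta\cos\Theta+O(1/t)$, which is (8).

**Decay of the condensate.** In $|\zeta|\le r_0/2$, the Cauchy–Schwarz inequality gives $M-I=O(\|E\|_2\Delta^{-1/2})=O(1/n)$. In this disc,
$$u=(1,1)\,M\,e^{i\Theta\sigma_3/2}\,B\,e^{F\sigma_3}p^{\sigma_1/2}.$$
As $\xi\uparrow0$, the matrix $B$ behaves as $\frac12(-\Delta/\xi)^{1/4}(I+\sigma_1)$. Using $2\varphi=P^{-1/2}(u_1+u_2)$ we obtain
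$$\varphi(t,2)=c_0^{-1/2}(2\omega_-\Delta)^{1/4}\left[\cos(\Theta/2)+O(1/n)\right].\tag{25}$$

It remains to bound the contribution of the continuous part of $\nu$, whose density is $O(\xi^{-1/2})$. On $0<\xi<\Delta$ we have $|P|^{-1/2}\asymp\xi^{1/4}$, $|e^{\pm F}|\le C\Delta^{-1/4}$ and $|Q|\le Cn^{1/6}\zeta^{-1/4}$. Hence $|\varphi|\le Cn^{1/6}|M|$.

For $\xi>\Delta$ we use (20) with $e^g$ in place of $D$, and move its two terms to the sides of the lens. By (22), they are at most $Cn^{1/6}|M|\,|e^{\pm i\Phi/2}|$ on the rays.

With the $L^2$ bound on $M-I$, the continuous part therefore contributes $O(n^{1/6}\Delta^{1/2})$. This is negligible against (25). Multiplying (25) by $q_{\rm in}$ and using $\omega_-=(\tau-1)/\sqrt\tau$ gives (11).

### 4.5 The time-delayed self-correlation

In every sector we have shown that $y_1y_2\to1$ at fixed large $k$. Therefore
$$U\to U_\infty=\frac{U_0}{P}=\frac{w}{\sqrt{h_\tau(w)h_{\tau_0}(w)}} .$$
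Also $V=\dot U/2\to0$, because $\ddot U$ is bounded. So $\langle sp\rangle\to0$ weakly, and $\langle s^2\rangle$ converges weakly to the measure $\nu_\infty$ with Stieltjes transform $U_\infty$. The steady state is the subject of [3,4], and we claim no novelty for it.

Since $z\to z_f$, we obtain $C_{\rm st}(t)=\int\cos(t\sqrt{z_f-\lambda})\,d\nu_\infty$. The density of $\nu_\infty$ vanishes as a square root at $\omega_+$, and at $\omega_-$ in sector I. In II and III it is even and analytic at $k=0$. In III there is also an atom of weight $q=\sqrt{(1-\tau)(1-\tau_0)}$. In IV the density diverges as $\xi^{-1/2}$. Endpoint integration gives the last column of Table 1.

## 5 Conclusions

We have found the long-time behaviour of the Lagrange multiplier, and hence of the kinetic and potential energies, at every point of the dynamic phase diagram. The parameter-dependent exponents of [2] are effective ones. The true decay is $t^{-3/2}$ in sector I, $1/t$ on the line between I and IV, and $(\ln t)/t$ in sector IV. In that sector the local exponent $L/(1+L)$ tends to one so slowly that a fit over a finite window returns a smaller value, which depends on the parameters.

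Our estimates are not uniform near the boundary lines, and we have not computed the crossover functions there. Nor have we treated times that grow with $N$. The method uses the semicircle law only through the explicit form of $P$, so we expect similar laws whenever a melting condensate lies at a square-root edge of the spectrum.

## Appendix A: The boundary lines with $z_f=2$

Near $k=0$ in the upper half-plane, $P=c(-ik)^{2a}[1+O(k)]$, with $c>0$ and $a$ as in (9). Hence $\eta=-\pi a\,{\rm sgn}\,k+O(k)$ and $D^2=\cos\pi a+O(|k\ln|k||)$.

Open the lens as in Sec. 4.3, continuing $\tan\eta$ separately from $k>0$ and from $k<0$. This leaves an extra jump on the imaginary axis inside the lens. On its upper half, oriented upwards, the jump is upper triangular with entry $[-2i\sin\pi a+O(|k\ln|k||)]e^{2ikt}$.

Let $x=kt$ and
$$f_\alpha(x)=\sqrt{-2ix/\pi}\;e^{-ix}K_\alpha(-ix),$$
where $K_\alpha$ is the modified Bessel function. Then $f_\alpha\to1$ at infinity. By the continuation formula for $K_\alpha$, the function $f_\alpha(-x)$ jumps by $-2i\cos(\pi\alpha)\,e^{2ix}f_\alpha(x)$ across the positive imaginary axis. Therefore
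$$Q=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}f_{1/2-a}(x)&f_{1/2-a}(-x)\\f_{1/2+a}(x)&-f_{1/2+a}(-x)\end{pmatrix}$$
has the limiting jumps on the whole imaginary axis. It satisfies $Q=I+O(1/x)$ at infinity and $Q=O(|x|^{-1/4})$ at $0$. By Liouville's theorem, $\det Q=1$.

The jump of $XQ^{-1}$ is $I+E+E'$, where $E$ is the off-diagonal matrix of Sec. 4.3. On the imaginary axis,
$$|E'|\le C\,|k\ln|k||\,(1+|x|^{-1/2})\,e^{-2|x|}$$
near $0$, and $E'$ is exponentially small further out. On the lens, $|E'|\le C|E|/t$. So $\|E'\|_2=O(t^{-3/2}\ln t)$ and $\|kE'\|_1=O(t^{-5/2})$.

We apply (17) to $Z=MQ$. The factor $M$ contributes (5). The factor $Q$ contributes (9), because
$$f_{1/2-a}(x)\,f_{1/2-a}(-x)=1-\frac{a(1-a)}{2x^2}+\dots$$
Cross terms are $O(t^{-5/2})$.

For (12), insert $X=(1,1)MQ$ in (20), continued to the circle $|k|=1/t$. This gives
$$\varphi=(c\cos\pi a)^{-1/2}\,k^{-a}\sqrt{\pi x/2}\;J_{a-1/2}(x)+t^a\,O\!\left(|M-I|+t^{-1}\ln t\right).$$
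Both $\varphi$ and the first term are entire in $k$, so we may average over the circle to obtain their values at $k=0$. The mean of $|M-I|$ is $O(t^{-1/2})$, by its $L^2$ bound. Thus
$$\varphi(t,2)=\left(\frac{\pi}{c\cos\pi a}\right)^{1/2}\frac{(t/2)^a}{\Gamma(a+1/2)}\left[1+O(t^{-1/2})\right].$$

Now take $a=-1/4$ and $c=\sqrt{1-\tau_0}$. The continuous part of $\nu$ has bounded density in $k$. After the contour deformation of Sec. 4.3, its integrand on the imaginary axis is $O(|k|^{1/4}|X|e^{-|k|t})$, so it contributes $O(t^{-5/4})$. The atom gives (12).

## Appendix B: The line $\tau_0=1<\tau$

Near $\omega_-$ one has $\eta=\pi/4+O(\xi^{1/2})$, so $\ln\cos\eta\to-\pi b$. Let the lens leave $\omega_-$ vertically, and put $x=\xi t$. The jump entry on its upper side is
$$i\,e^{i\theta}(-x)^{-ib}e^{2ix}\,[1+O(|\xi|^{1/2})],\qquad\theta=2\omega_-t+b\ln t+{\rm const}.$$

Consider the equation
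$$\Psi'=\left[i\sigma_3+\frac1x\begin{pmatrix}-ib/2&\kappa\\\bar\kappa&ib/2\end{pmatrix}\right]\Psi,\qquad|\kappa|^2=\frac1{64}+\frac{b^2}4 ,$$
whose exponents at $x=0$ are $\pm1/8$. In the left and right half-planes it has canonical solutions [15] of the form
$$\Psi=Q(x)\,(-x)^{-ib\sigma_3/2}e^{ix\sigma_3},\qquad Q=I+Q_1/x+\dots,\qquad (Q_1)_{12}=\overline{(Q_1)_{21}}=i\kappa/2 .$$
Across the two halves of the imaginary axis, oriented away from $0$, they are related by Stokes matrices $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-\bar s&1\end{smallmatrix}\right)$.

Computing the trace of the monodromy at $0$ and at infinity gives
$$2\cos\frac\pi4=e^{\pi b}+e^{-\pi b}\left(1-|s|^2\right),$$
so $|s|=1$. Rotating $\kappa$ rotates $s$, and we choose $\arg\kappa$ so that $s=i$. Then $Q^\theta$ has the limiting jumps of $X$, and $Q=O(|x|^{-1/8})$ at $0$.

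Use $Q^\theta$ in the disc $|\xi|<\delta$ and its mirror image in the mirror disc. The remaining jump on the rays is $O(|\xi|^{1/2}(1+|x|^{-1/4})e^{-2|x|})$. It has $L^1$ norm $O(t^{-3/2})$ and $L^2$ norm $O(1/t)$. Taking residues on the two circles, as in Sec. 4.4, gives
$$v=-\frac{4\omega_-}{t}\,{\rm Re}\left(i\kappa e^{i\theta}\right)+O(t^{-3/2}),$$
which is (10).
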